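\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\Fl}{\mathcal Fl}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ep}{\varepsilon}

\title{An Edrei theorem for quantum Schubert polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edrei's theorem parametrises infinite totally nonnegative Toeplitz matrices by Schoenberg parameters. A theorem of Rietsch parametrises finite totally positive Toeplitz matrices, which are the Schubert positive points for the quantum cohomology of a flag variety, by quantum parameters. We show that these are the two factors of a single parametrisation. Namely, we classify all nonnegative specialisations of the back stable quantum Schubert polynomials. The strictly positive ones correspond bijectively to pairs made up of arbitrary Schoenberg parameters and a sequence of quantum parameters that passes an explicit integral test. The test comes from a formula for the Schubert divisors at the finite positive points, which is correct up to a factor independent of the rank. As an application we parametrise the infinite Hankel matrices that become totally positive when their columns are reversed.
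\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A real power series $f(z)=1+c_1z+c_2z^2+\cdots$ is called \emph{totally nonnegative} if every minor of the upper-triangular Toeplitz matrix $(c_{j-i})_{i,j\ge1}$ is nonnegative. Let $\Omega_S$ be the set of triples $(\gamma,\boldsymbol\alpha,\boldsymbol\beta)$, where $\gamma\ge0$ and $\boldsymbol\alpha,\boldsymbol\beta$ are weakly decreasing summable sequences in $\R_{\ge0}$. As in \cite{R25a}, we call these the Schoenberg parameters.

\begin{theorem}[\cite{ASW,Ed,Th}]\label{t:Edrei}
The formula
\begin{equation}\label{e:Edrei}
f(z)=e^{\gamma z}\prod_{i\ge1}\frac{1+\beta_iz}{1-\alpha_iz}
\end{equation}
defines a bijection from $\Omega_S$ to the set of totally nonnegative series.
\end{theorem}

The finite theory uses other parameters. For a unipotent upper-triangular matrix of size $n+1$, let $\Delta_i$ be the $i\times i$ minor in the top right corner, with $\Delta_0=\Delta_{n+1}=1$. By work of Peterson and Kostant \cite{Ko}, the Toeplitz matrices with all $\Delta_i\neq0$ are points of the spectrum of the quantum cohomology ring $qH^*(\Fl_{n+1})$, with quantum parameters $q_i=\Delta_{i-1}\Delta_{i+1}/\Delta_i^2$.

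\begin{theorem}[\cite{R03,R06}]\label{t:Rietsch}
Over every $q\in\R_{>0}^n$ there is exactly one real point of $qH^*(\Fl_{n+1})$ at which all Schubert classes are positive. These points are the totally positive unipotent Toeplitz matrices.
\end{theorem}

The problem of relating the two theorems was taken up by Rietsch in \cite{R25a}. There both are tropicalised, and the tropical Schoenberg parameters appear as normalised limits of the finite tropical parameters. Over $\R$, the paper \cite{R25b} starts from finite matrices converging to an infinite one and expresses the asymptotics of quantum parameters and Schubert classes through Schoenberg parameters. Chung-Halpern and Rietsch \cite{CR} study such limits for Grassmannians.

These works compare the two kinds of parameters asymptotically. In this paper we prove one parametrisation theorem, in infinite rank, in which both kinds occur as independent coordinates.

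\subsection{}
Let $\A$ be the commutative $\R$-algebra with generators $q_i$ and $E^{(i)}_k$, for $i\in\Z$ and $k\ge1$, and relations
\begin{equation}\label{e:rec}
E^{(i)}(z)=(1+x_iz)E^{(i-1)}(z)+q_{i-1}z^2E^{(i-2)}(z).
\end{equation}
Here $E^{(i)}(z)=1+\sum_kE^{(i)}_kz^k$, $\sigma_i=E^{(i)}_1$ and $x_i=\sigma_i-\sigma_{i-1}$. This is the recursion behind the presentation of $qH^*(\Fl_{n+1})$ in \cite{GK}, continued in both directions. We think of $\A$ as the quantum cohomology ring of the infinite flag variety.

Let $S_\Z$ be the group of finitely supported permutations of $\Z$. The algebra $\A$ has an $\R[q]$-basis $(\Sch_w)_{w\in S_\Z}$ that maps to the Schubert basis of every finite flag variety, see Section~\ref{s:ring}. It consists of the back stable versions, in the sense of \cite{LLS}, of the quantum Schubert polynomials of \cite{FGP}. We set
\[
X_{\ge0}=\{\text{algebra maps }P:\A\to\R\mid P(q_i)\ge0,\ P(\Sch_w)\ge0\text{ for all }i,w\},
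\]
and define $X_{>0}$ by strict inequalities.

In contrast to Theorem~\ref{t:Rietsch}, not every sequence of quantum parameters occurs. Let $q\in\R_{\ge0}^\Z$, $i\in\Z$ and $r,s\ge1$. Consider the weighted geometric mean
\begin{equation}\label{e:delta}
\delta_i(r,s)=\prod_{i-r<l<i+s}(\sqrt{q_l})^{\,p_l},\qquad
p_l=\frac2{r+s}\min\Big(\frac{l-i+r}r,\frac{i+s-l}s\Big).
\end{equation}
The weights $p_l$ sum to $1$. If $\delta_i(r,s)\ne0$, then $\delta_i(r,s)^{-rs}$ is the minor $\Delta_r$ of the totally positive Toeplitz matrix with quantum parameters $q_{i-r+1},\dots,q_{i+s-1}$. Its tropicalisation is therefore a coordinate of the Lusztig weight map studied in \cite{R25a}.

\begin{defn}
Let
\[
N_i(t)=\sup_{r,s\ge1}\ rs\,\log^+\frac{t\,\delta_i(r,s)}{r+s},\qquad
I_i(q)=\int_0^\infty N_i(t)\,\frac{dt}{t^2}.
\]
We call $q$ \emph{admissible} if $I_i(q)<\infty$ for all $i\in\Z$.
\end{defn}

For example, $q$ is admissible if $\sum\sqrt{q_l}<\infty$. The converse holds if $q_l=q_{-l}$ is weakly decreasing in $|l|$, see Proposition~\ref{p:examples}.

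We write $w\doteq uv$ if $w=uv$ and $\ell(w)=\ell(u)+\ell(v)$. Let $F_u(f)$ be the value of the Stanley symmetric function $F_u$ when $e_k$ is specialised to the coefficient of $z^k$ in $f$.

\begin{mainthm}\label{t:positive}
For $q\in\R_{>0}^\Z$, evaluate $\Sch_w$ at the positive point of $qH^*(\Fl_{2m})$ with quantum parameters $(q_i)_{|i|<m}$. As $m\to\infty$ these values increase to a limit $\overline\Sch_w(q)$, and the limits are all finite if and only if $q$ is admissible. There is a bijection
\[
\{q\in\R_{>0}^\Z\mid q\text{ is admissible}\}\times\Omega_S\ \longrightarrow\ X_{>0}
\]
which sends $q$ and the series $f$ from \eqref{e:Edrei} to the point $P$ with
\begin{equation}\label{e:formula}
P(q_i)=q_i,\qquad P(\Sch_w)=\sum_{w\doteq uv}F_u(f)\,\overline\Sch_v(q).
\end{equation}
\end{mainthm}

\subsection{}
To describe all of $X_{\ge0}$ we let the series $f$ depend on $i$. A \emph{chain} is a sequence $\mathbf f=(f_i)_{i\in\Z}$ of totally nonnegative series such that $f_i=(1+\xi_iz)f_{i-1}$ for real numbers $\xi_i$. By Theorem~\ref{t:Edrei}, a step with $\xi_i>0$ adds $\xi_i$ to the $\beta$-parameters, and a step with $\xi_i<0$ deletes $-\xi_i$ from the $\alpha$-parameters.

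We will show that the Toda flow starting from any $P\in X_{\ge0}$ exists for all $t\ge0$ and has a limit $P_\infty$ as $t\to\infty$.

\begin{mainthm}\label{t:main}
The map $P\mapsto\big((P(q_i))_i,\ (P_\infty(E^{(i)}))_i\big)$ is a bijection from $X_{\ge0}$ to the set of pairs $(q,\mathbf f)$ such that $q\in\R_{\ge0}^\Z$ is admissible, $\mathbf f$ is a chain, and $\xi_i\ge\xi_{i+1}$ whenever $q_i>0$.
\end{mainthm}

The points with $q=0$ and constant chain are those of Theorem~\ref{t:Edrei}. The points with $q$ supported on $[1,n]$ and all $f_i=1$ include those of Theorem~\ref{t:Rietsch}. We use Theorem~\ref{t:Edrei} in the proof, whereas the first statement of Theorem~\ref{t:Rietsch} is recovered along the way.

\subsection{}
The admissibility condition comes from a result in finite rank. The positive point in Theorem~\ref{t:Rietsch} is determined by $q$ and the values of the Schubert divisors $\sigma_i$. Tropicalisation gives the order of magnitude of these values for fixed $n$. The next theorem does so uniformly in $n$.

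\begin{mainthm}\label{t:estimate}
There is an absolute constant $C$ with the following property. Let $n\ge1$ and let $q\in\R_{>0}^n$, extended by zero to $\Z$. At the positive point of $qH^*(\Fl_{n+1})$ over $q$ we have
\[
C^{-1}I_i(q)\le\sigma_i\le C\,I_i(q)\qquad(1\le i\le n).
\]
\end{mainthm}

\subsection{}
Our last theorem is the one-sided case. Call $(m_k)_{k\ge0}$ \emph{reverse regular} if $m_0=1$ and, for all $i$, every $i\times i$ minor of the Hankel matrix $(m_{k+l})_{k,l\ge0}$ is nonzero with sign $(-1)^{i(i-1)/2}$, compare \cite{Ka}. Reversing the columns gives an infinite totally positive Toeplitz matrix that has a top right corner, where the minors $\Delta_i$ are located.

\begin{mainthm}\label{t:Hankel}
The following sets are in bijection.
\begin{enumerate}
\item The real specialisations of $x_1,x_2,\dots,q_1,q_2,\dots$ at which all $q_i$ and all quantum Schubert polynomials of \cite{FGP} are positive.
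\item The reverse regular sequences.
\item The pairs $(q,\boldsymbol\xi)$, where $q=(q_i)_{i\ge1}$ is positive, its extension by zero is admissible, and $\xi_1\ge\xi_2\ge\dots\ge0$.
\end{enumerate}
Here $q_i=\Delta_{i-1}\Delta_{i+1}/\Delta_i^2$ for $\Delta_i=|\det(m_{k+l})_{0\le k,l<i}|$.
\end{mainthm}

No summability is required of $\boldsymbol\xi$. For weakly decreasing $q$, the condition in (3) is $\sum_l\sqrt{q_l}/l<\infty$.

\subsection{}
The proofs use the Toda flow to turn the classification into a boundary value problem that has a maximum principle. In finite rank this flow multiplies a Toeplitz matrix by the exponential of a principal nilpotent. Its link with quantum cohomology is due to \cite{GK,Ko,Kim}, and its use in total positivity goes back to Lusztig \cite{Lu}. Lemma~\ref{l:dominant} is a form of the affine Chevalley formula, seen through Peterson's isomorphism \cite{LS}. That isomorphism was applied to total positivity in \cite{LR}. On the analytic side we use the standard method of sub- and supersolutions. The function $N_i$ and the peaks in Section~\ref{s:lower} are modelled on the maximal term and the P\'olya peaks of an entire function.

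\section{Notation and setup}

\subsection{The Schubert basis}\label{s:ring}
We grade $\A$ by $\deg q_i=2$ and $\deg E^{(i)}_k=k$, and set $E^{(i)}_0=1$. The quotient $\A/(q)$ is the ring of back symmetric functions, with $E^{(i)}_k=e_k(\dots,x_{i-1},x_i)$. The back stable Schubert polynomials $\Sch^\cl_w$ form a basis of it, and we use the following facts from \cite{LLS}.
\begin{itemize}
\item[(S1)] Set $E^{(j)}=1$ for all $j\le i$. Then $\Sch^\cl_w$ becomes the ordinary Schubert polynomial in $x_{i+1},x_{i+2},\dots$ if $w$ fixes all $j\le i$, and becomes $0$ otherwise.
\item[(S2)] The $w$ with no descent other than $i$ give the Schur functions $s_\lambda(\dots,x_i)$.
\item[(S3)] The divided difference $\partial_i\Sch^\cl_w$ is $\Sch^\cl_{ws_i}$ if $i$ is a descent of $w$, and $0$ otherwise.
\item[(S4)] For every $j$ we have $\Sch^\cl_w=\sum_{w\doteq uv}F_u(\dots,x_{j-1},x_j)\,\Sch_{v,j}$, where $v$ preserves $\Z_{\le j}$. Here $\Sch_{v,j}$ is homogeneous of degree $\ell(v)$, and $\Sch_{\mathrm{id},j}=1$. It is a polynomial with nonnegative coefficients in the $-x_i$ with $i\le j$ and the $x_i$ with $i>j$. If $v$ is supported in an interval, only variables from that interval occur.
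\end{itemize}
The Stanley symmetric functions $F_u$ are Schur positive \cite{EG}.

For $a<b$, let $\A_{a,b}$ be the quotient of $\A$ in which $q_i=0$ and $E^{(i)}=1$ unless $a<i<b$. This is $qH^*(\Fl_{b-a})$, by \cite{GK,Kim}. A \emph{standard monomial} is a finite product $\prod_iE^{(i)}_{k_i}$ with distinct superscripts. By \cite{FGP}, those with $a<i<b$ and $k_i\le i-a$ form a basis of $\A_{a,b}$ over its ring of quantum parameters. The other standard monomials vanish in $\A_{a,b}$. Moreover, a quantum Schubert class has the same expansion in this basis as the classical one.

\begin{lemma}\label{l:basis}
The standard monomials form an $\R[q]$-basis of $\A$. An element of $\A$ that vanishes in $\A_{-m,m}$ for all large $m$ is zero.
\end{lemma}
\begin{proof}
We straighten as in \cite{FGP}. Modulo $(q)$ we have
\[
(E^{(i+1)}_k-E^{(i)}_k)E^{(i)}_l=x_{i+1}E^{(i)}_{k-1}E^{(i)}_l=(E^{(i+1)}_{l+1}-E^{(i)}_{l+1})E^{(i)}_{k-1}.
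\]
By induction on $k$, this writes $E^{(i)}_kE^{(i)}_l$ as a combination of products $E^{(i)}_{k'}E^{(i+1)}_{l'}$. In any monomial, apply this at the smallest superscript until one factor is left there, and use induction on the number of factors. Thus the standard monomials span $\A/(q)$. By induction on the degree they span $\A$ over $\R[q]$. Any finitely many of them map to distinct basis elements of $\A_{-m,m}$ for large $m$, which gives the remaining assertions.
\end{proof}

We define $\Sch_w\in\A$ by expanding $\Sch^\cl_w$ in standard monomials and reading the result in $\A$. The $\Sch_w$ form an $\R[q]$-basis, and $\Sch_{s_i}=\sigma_i$. By (S1), the image of $\Sch_w$ in $\A_{a,b}$ is the Schubert class of $w$ if $w$ is supported in $(a,b]$, and is zero otherwise.

For $a<b$ let $s_{ab}$ be the transposition of $a$ and $b$, and let $q_{ab}=q_a\cdots q_{b-1}$. Let $\mathrm{Up}(w)$ be the set of $(a,b)$ with $\ell(ws_{ab})=\ell(w)+1$. Let $\mathrm{Dn}(w)$ be the set of $(a,b)$ with $w\doteq(ws_{ab})s_{ab}$. The latter condition means that $w(a)>w(b)$ and $w(a)>w(c)>w(b)$ for all $a<c<b$. By Lemma~\ref{l:basis}, the quantum Monk formula of \cite{FGP} holds in $\A$:
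\begin{equation}\label{e:Monk}
\sigma_i\Sch_w=\sum_{\substack{(a,b)\in\mathrm{Up}(w)\\a\le i<b}}\Sch_{ws_{ab}}+\sum_{\substack{(a,b)\in\mathrm{Dn}(w)\\a\le i<b}}q_{ab}\Sch_{ws_{ab}}.
\end{equation}
Both sums are finite.

\subsection{The points with $q=0$}

\begin{lemma}\label{l:classical}
The points of $X_{\ge0}$ with $q=0$ correspond to chains, via $f_i=P(E^{(i)})$.
\end{lemma}
\begin{proof}
Total nonnegativity of $f_i$ is equivalent to the nonnegativity of all $s_\lambda(\dots,x_i)$. So by (S2) a point of $X_{\ge0}$ with $q=0$ gives a chain.

Conversely, take a chain and fix $m$. We show that $\Sch^\cl_w\ge0$ for all $w$ supported in $(-m,m]$. Keep $f_{-m}$, and rearrange $\xi_{-m+1},\dots,\xi_m$ into increasing order, so that the negative ones occupy the positions $-m<i\le j$. The new $f_j$ is the product of $f_{-m}$ and the factors $1+\xi_iz$ with $\xi_i<0$. These factors cancel poles of $f_{-m}$, since $f_m$ has no positive zeros. So the new $f_j$ has the form \eqref{e:Edrei}, and (S4) proves the claim for the rearranged point.

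We can return to the original point by a sequence of adjacent transpositions $s_i$, each applied where $x_i<x_{i+1}$. Since $s_ig=g+(x_{i+1}-x_i)\partial_ig$, each step preserves the claim by (S3).
\end{proof}

\section{The Toda flow on $X_{\ge0}$}

For a sequence $h=(h_i)_{i\in\Z}$ write $(Lh)_i=h_{i-1}-2h_i+h_{i+1}$. Define a derivation $D$ on the generators of $\A$ by
\begin{equation}\label{e:D}
DE^{(i)}(z)=-q_izE^{(i-1)}(z),\qquad Dq_i=q_i(L\sigma)_i=q_i(x_{i+1}-x_i).
\end{equation}
In particular $D\sigma_i=-q_i$. Let $R_i$ be the left side of \eqref{e:rec} minus the right side, regarded as a series over the free polynomial ring in the generators. Substitution gives
\begin{equation}\label{e:defect}
DR_i=-q_{i-1}zR_{i-1}.
\end{equation}
Thus $D$ is well-defined on $\A$. It also descends to every $\A_{a,b}$.

\subsection{}
We need two positivity properties of $D$, one for each direction of time.

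\begin{lemma}\label{l:DS}
We have $\displaystyle D\Sch_w=-\sum_{(a,b)\in\mathrm{Dn}(w)}q_{ab}\Sch_{ws_{ab}}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:basis} we may work in $\A_{-m,m}$. Let $(c_{jk})$ be the Cartan matrix, and regard $\sigma_i$ and $q_i$ as multiplication operators. The relations $E^{(m)}_1=E^{(m)}_2=0$ give
\begin{equation}\label{e:quadratic}
\textstyle\sum_{j,k}c_{jk}\sigma_j\sigma_k=2\sum_jq_j.
\end{equation}
Let $\theta_j$ act as $q_j\,\partial/\partial q_j$ on the coefficients in the Schubert basis. Let $B_{ab}$ be the $\R[q]$-linear operator that sends $\Sch_w$ to $q_{ab}\Sch_{ws_{ab}}$ if $(a,b)\in\mathrm{Dn}(w)$, and to $0$ otherwise. Put $B=\sum_{a<b}B_{ab}$.

By \eqref{e:Monk}, the operator $Y_{ij}=[\theta_j,\sigma_i]$ is the sum of the $B_{ab}$ with $i,j\in[a,b)$. Hence $Y_{ij}=Y_{ji}$ and $\sum c_{jk}Y_{jk}=2B$. Commuting $\theta_k$ with the identity $[\sigma_i,\sigma_j]=0$ gives $[Y_{jk},\sigma_i]=[Y_{ik},\sigma_j]$. Therefore the operator $D'=-B-\sum_{j,k}c_{jk}\sigma_j\theta_k$ satisfies
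\begin{align*}
[D',\sigma_i]&=-\tfrac12\textstyle\sum_{j,k}c_{jk}[Y_{ik},\sigma_j]-\sum_{j,k}c_{jk}\sigma_jY_{ik}\\
&=-\tfrac12\textstyle\sum_{j,k}c_{jk}(Y_{ik}\sigma_j+\sigma_jY_{ik})=-q_i.
\end{align*}
The last equality comes from commuting $\theta_i$ with \eqref{e:quadratic}. Also $[D',q_i]=q_i(L\sigma)_i$ and $D'1=0$. Since the $\sigma_i$ and $q_i$ generate $\A_{-m,m}$, we have $D'=D$. Finally, $\theta_k\Sch_w=0$.
\end{proof}

Let $\A_+$ be the cone spanned by the products of a $\Sch_w$ and a monomial in the $q_i$. For a finitely supported $\mu\in\Z^\Z$ put $\sigma_\mu=\sum\mu_i\sigma_i$. Call $(w,\mu)$ \emph{dominant} if $\mu_i\ge0$ for all $i$ and $\mu_i\ge1$ for every descent $i$ of $w$.

\begin{lemma}\label{l:dominant}
Let $k\ge0$. If $(w,\mu)$ is dominant, then $(D+\sigma_\mu)^k\Sch_w\in\A_+$. Moreover, $(D+\sigma_i)^k1$ is a nonnegative real combination of the $\Sch_w$ with no descent other than $i$, and $\sigma_i^k-(D+\sigma_i)^k1\in\A_+$.
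\end{lemma}
\begin{proof}
Put $\mu_{ab}=\mu_a+\dots+\mu_{b-1}$. By \eqref{e:Monk} and Lemma~\ref{l:DS},
\begin{equation}\label{e:affine}
(D+\sigma_\mu)\Sch_w=\sum_{\mathrm{Up}(w)}\mu_{ab}\Sch_{ws_{ab}}+\sum_{\mathrm{Dn}(w)}(\mu_{ab}-1)q_{ab}\Sch_{ws_{ab}}.
\end{equation}
Also $(D+\sigma_\mu)q_{ab}=q_{ab}(D+\sigma_{\mu'})$, where $\mu'=\mu-\epsilon_a-\epsilon_{b-1}+\epsilon_{a-1}+\epsilon_b$ and the $\epsilon_i$ are the unit vectors. So it suffices to check that every nonzero term of \eqref{e:affine} has a positive coefficient and leads to a dominant pair.

Let $(a,b)\in\mathrm{Up}(w)$. Then $ws_{ab}$ has a descent that $w$ lacks only if $b=a+1$. That descent is $a$, and the coefficient is $\mu_a$. Hence $(ws_{ab},\mu)$ is dominant if the coefficient is nonzero.

Let $(a,b)\in\mathrm{Dn}(w)$. Then $a$ and $b-1$ are descents of $w$ but not of $ws_{ab}$, and new descents can occur only at $a-1$ and $b$. Hence $\mu_{ab}\ge1$. The pair $(ws_{ab},\mu')$ is dominant unless $b=a+1$ and $\mu_a=1$, in which case the coefficient vanishes.

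For $\mu=\epsilon_i$ the second sum in \eqref{e:affine} vanishes, and the first is the first sum in \eqref{e:Monk}. This gives the last two assertions by induction on $k$.
\end{proof}

\subsection{}
A \emph{trajectory} is a family $(P_t)_{t\ge0}$ of algebra maps $\A\to\R$ such that $\frac d{dt}P_t(g)=P_t(Dg)$ for all $g\in\A$. We write $q_i(t)=P_t(q_i)$, and similarly for other elements of $\A$. Put
\[
h_i(t)=\int_0^t\sigma_i(u)\,du,\qquad \tau_i=e^{h_i},\qquad\tau^\mu=\prod_i\tau_i^{\mu_i}.
\]
Then
\begin{equation}\label{e:tau}
-h_i''=q_i(t)=q_i(0)e^{(Lh)_i},\qquad
\frac{d^k}{dt^k}\big(\tau^\mu P_t(g)\big)=\tau^\mu P_t\big((D+\sigma_\mu)^kg\big).
\end{equation}

\begin{prop}\label{p:flow}
Every $P\in X_{\ge0}$ is the initial point of a unique trajectory contained in $X_{\ge0}$. This trajectory converges to a point $P_\infty\in X_{\ge0}$ with $q=0$.
\end{prop}
\begin{proof}
First define $P_t(g)=\sum_kP(D^kg)t^k/k!$ as a formal series. This is multiplicative in $g$, and \eqref{e:tau} holds formally. By Lemma~\ref{l:dominant} we have $0\le\tau_i^{(k)}(0)\le P(\sigma_i)^k$. So $\tau_i$ is entire, and $\tau_i\ge1$ on $[0,\infty)$. It follows that $q_i(t)$ converges near $0$ and continues analytically along $[0,\infty)$. The same holds for $E^{(i)}_k(t)$, by \eqref{e:D} and induction on $k$. We obtain a trajectory with $q_i(t)\ge0$.

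Given $w$, choose $\mu$ so that $(w,\mu)$ is dominant. Then $\tau^\mu P_t(\Sch_w)$ has nonnegative Taylor coefficients and no singularity on $[0,\infty)$. By Pringsheim's theorem its Taylor series converges everywhere. Hence $P_t(\Sch_w)\ge0$.

On any trajectory contained in $X_{\ge0}$, all derivatives of $\tau_i$ are nonnegative on $[0,\infty)$, by \eqref{e:tau}. By Bernstein's theorem on absolutely monotonic functions \cite[Chapter IV]{Wi}, $\tau_i$ equals its Taylor series at $0$. So the $\tau_i$ are determined by $P$, and then so is the trajectory, by \eqref{e:D}.

By Lemma~\ref{l:DS} each $P_t(\Sch_w)$ is weakly decreasing, and therefore converges. In particular the $\sigma_i(t)$ are bounded and $q_i(t)=-\sigma_i'(t)$ is integrable. Then $q_i'=q_i(L\sigma)_i$ is integrable too, so $q_i(t)\to0$.
\end{proof}

For $q,A\in\R_{\ge0}^\Z$, consider the following problem for functions $h_i$ on $[0,\infty)$:
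\begin{equation}\label{e:BVP}
h_i''+q_ie^{(Lh)_i}=0,\qquad h_i(0)=0,\qquad\lim_{t\to\infty}h_i'(t)=A_i\qquad(i\in\Z).
\end{equation}
For a solution we again write $q_i(t)=-h_i''(t)$. Each $h_i$ is concave, so
\begin{equation}\label{e:concave}
A_it\le h_i(t)\le h_i'(0)t.
\end{equation}
If $q_i>0$, then $q_i(t)$ is integrable and its logarithmic derivative tends to $(LA)_i$. So a solution can exist only if $(LA)_i\le0$ whenever $q_i>0$. We then call $A$ \emph{compatible} with $q$. If $A_i$ is the coefficient of $z$ in the member $f_i$ of a chain, then $(LA)_i=\xi_{i+1}-\xi_i$.

\begin{prop}\label{p:reduction}
Let $q\in\R_{\ge0}^\Z$, let $\mathbf f$ be a chain, and let $A_i$ be the coefficient of $z$ in $f_i$. The points $P\in X_{\ge0}$ with $P(q_i)=q_i$ and $P_\infty(E^{(i)})=f_i$ are in bijection with the solutions of \eqref{e:BVP}. Their trajectories satisfy
\begin{equation}\label{e:integral}
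P_t(\Sch_w)=P_\infty(\Sch_w)+\sum_{(a,b)\in\mathrm{Dn}(w)}\int_t^\infty q_{ab}(u)P_u(\Sch_{ws_{ab}})\,du.
\end{equation}
\end{prop}
\begin{proof}
Such a point gives a solution by Proposition~\ref{p:flow} and \eqref{e:tau}. Conversely, let $h$ be a solution. The functions $q_i(t)$ are integrable and tend to $0$, as above. By \eqref{e:D} we are forced to define, recursively in the power of $z$,
\[
E^{(i)}(z;t)=f_i(z)+z\int_t^\infty q_i(u)E^{(i-1)}(z;u)\,du.
\]
Then $\sigma_i(t)=h_i'(t)$, and the differential equations \eqref{e:D} hold. The series $R_i$ tends to $0$ as $t\to\infty$, because $\mathbf f$ is a chain. By \eqref{e:defect} and induction on the power of $z$, it vanishes identically. So we have a trajectory. Lemma~\ref{l:DS} gives \eqref{e:integral}. By Lemma~\ref{l:classical} and induction on $\ell(w)$, the trajectory is contained in $X_{\ge0}$. It is therefore the one that Proposition~\ref{p:flow} attaches to its initial point.
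\end{proof}

\section{The boundary value problem in finite rank}

We call $u$ a \emph{subsolution} at $i$ if $u_i''+q_ie^{(Lu)_i}\ge0$, and a \emph{supersolution} if the reverse inequality holds. All functions are continuous for $t\ge0$ and of class $C^2$ for $t>0$.

\begin{lemma}\label{l:comparison}
Let $0<T\le\infty$. Let $u$ be a subsolution and $v$ a supersolution for $a<i<b$ and $0<t<T$. Suppose that $u_i(t)\le v_i(t)$ when $i\in\{a,b\}$ or $t\in\{0,T\}$. For $t=T=\infty$ this is to mean $\limsup_{t\to\infty}(u_i-v_i)/t\le0$. Then $u\le v$ for $a\le i\le b$ and $0\le t<T$.
\end{lemma}
\begin{proof}
Otherwise, for small $\ep>0$, the function $u_i-v_i-\ep(t+\log(1+t))$ has a positive maximum at an interior point $(i,t)$. There $(Lu)_i\le(Lv)_i$, so $u_i''\ge v_i''$. The second derivative at the maximum is then positive, which is impossible.
\end{proof}

The \emph{parabola} of an interval $(a,b)$ is $\varphi_l=(l-a)(b-l)$. It satisfies $L\varphi=-2$.

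\begin{lemma}\label{l:finite}
If $q$ is finitely supported and $A$ is compatible with $q$, then \eqref{e:BVP} has a unique solution.
\end{lemma}
\begin{proof}
Let $q$ be supported in $(a,b)$. Outside this interval $h_i=A_it$, so uniqueness follows from Lemma~\ref{l:comparison}. For existence, write $h=At+g$ and minimise the convex coercive functional
\[
\int_0^T\sum_i\Big(\tfrac12(g_{i+1}'-g_i')^2+q_ie^{t(LA)_i+(Lg)_i}\Big)dt
\]
over those $g$ that are supported in $(a,b)$ and vanish at $t=0$ and $t=T$. The Cartan matrix is invertible, so the Euler--Lagrange equations are the differential equations in \eqref{e:BVP}. The minimiser is concave, hence nonnegative. If $\lambda^2\ge\max q_i$, then $At+\varphi\log(1+\lambda t)$ is a supersolution, so $g\le\varphi\log(1+\lambda t)$. Thus $g$ and $g''$ are locally bounded, uniformly in $T$. A subsequential limit as $T\to\infty$ is concave and obeys the same bounds, so it solves \eqref{e:BVP}.
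\end{proof}

For finitely supported $q$ we denote the solution with $A=0$ by $h^q$.

\begin{remark}\label{r:finite}
Suppose $P\in X_{\ge0}$ factors through $\A_{a,b}$. The series $E^{(i)}$ is constant in time when $q_i=0$. So the chain of $P$ has $f_a=f_b=1$, which forces all $f_i=1$. Conversely, a point with this chain and with $q$ supported in $(a,b)$ factors through $\A_{a,b}$. So $\A_{a,b}$ has exactly one Schubert nonnegative point over $q$, and there $\sigma_i=(h^q_i)'(0)$. If $q>0$ on $(a,b)$, then all Schubert classes are positive at this point, by \eqref{e:integral}. This is the point of Theorem~\ref{t:Rietsch}.
\end{remark}

The Green's function of $-L$ on $(i-r,i+s)$ with pole at $i$ is $\frac{rs}2p_l$. Hence, if $G_{i-r}=G_{i+s}=0$ and $q_le^{(LG)_l}=\rho_l>0$ on this interval, then
\begin{equation}\label{e:Green}
G_i=rs\,\log\Big(\delta_i(r,s)\prod_l\rho_l^{-p_l/2}\Big).
\end{equation}
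The parabola of the same interval satisfies
\begin{equation}\label{e:parabola}
e^{-2}(r+s)\le\prod_l\varphi_l^{\,p_l/2}\le r+s.
\end{equation}
Indeed, with $d=r+s$ we have $0\le\sum_lp_l\log(d^2/\varphi_l)\le\frac4d\sum_{j=1}^d\log(d/j)\le4$.

\begin{lemma}\label{l:bounds}
Suppose $q$ has support $(i-r,i+s)$, and let $h=h^q$. Then
\[
h_i(t)\ge rs\log\frac{t\,\delta_i(r,s)}{r+s}\qquad\text{and}\qquad h_i'(t)\le\frac{rs}t.
\]
\end{lemma}
\begin{proof}
Define $u(t)$, vanishing at the ends of the interval, by $q_le^{(Lu)_l}=\varphi_l/(t+\ep)^2$. Then $u-\varphi\log(t+\ep)$ is independent of $t$ and $\ep$. So $u$ solves the differential equation, and $u(0)\le0$ for small $\ep>0$. Lemma~\ref{l:comparison} gives $u\le h$. The first bound now follows from \eqref{e:Green} and \eqref{e:parabola}.

For $\lambda>1$, the function $h(\lambda t)-\varphi\log\lambda$ also solves the differential equation, so it is at most $h(t)$. Letting $\lambda\downarrow1$ gives the second bound.
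\end{proof}

\begin{lemma}\label{l:monotone}
Let $0\le\bar q\le q$ be finitely supported. Then the solutions with $A=0$ satisfy $\bar q_i(t)\le q_i(t)$ for all $i$ and $t$.
\end{lemma}
\begin{proof}
Let $S$ be the support of $\bar q$. Put $\zeta_i=\bar q_i(t)-q_i(t)$ and, for $i\in S$, $y_i=\log(\bar q_i(t)/q_i(t))$. Then $y_i''=-(L\zeta)_i$, and $y_i$ has the sign of $\zeta_i$. Hence, in the sense of distributions,
\[
(y_i^+)''\ge\mathbf 1_{y_i>0}\,y_i''\ge-(L\zeta^+)_i.
\]
Since $\zeta^+$ is supported in $S$, the sum of the right sides over $S$ is nonnegative. So $\sum_Sy_i^+$ is convex. It vanishes at $0$ and is $o(t)$, so it is zero.
\end{proof}

\section{An estimate that is uniform in the rank}

In this section $c$ and $C$ denote positive absolute constants, and $t_k=2^k$ for $k\in\Z$. Since $N_i$ is increasing, $I_i(q)$ is comparable to $\sum_kN_i(t_k)/t_k$.

\subsection{The upper bound}

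\begin{prop}\label{p:upper}
For finitely supported $q$ we have
\begin{equation}\label{e:upper}
h^q_i(t)\le C\sum_{k\in\Z}N_i(t_k)\min\big(t/t_k,\,(t_k/t)^{1/2}\big).
\end{equation}
\end{prop}
\begin{proof}
The problem splits at the zeros of $q$, so we may assume that the support of $q$ is $[1,n]$. We build a supersolution by interpolating between the solutions of a sequence of piecewise-linear problems.

For $\rho\in\R_{>0}^n$, let $G[\rho]$ be the least nonnegative function $G$ on $\{0,\dots,n+1\}$ with
\[
q_le^{(LG)_l}\le\rho_l\qquad(1\le l\le n).
\]
It exists because these conditions hold for large multiples of the parabola $\Phi$ of $(0,n+1)$ and are preserved by pointwise infima. It vanishes at $0$ and $n+1$, and it decreases when $\rho$ increases. By minimality, equality holds at each $l$ with $G[\rho]_l>0$. Let $\varphi[\rho]$ be given by the parabola on each maximal interval where $G[\rho]>0$, and by $0$ elsewhere.

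We define $\rho^k$, $G^k$ and $\varphi^k$ by downward recursion in $k$:
\begin{equation}\label{e:recursion}
\rho^k_l=\max_{j>k}\ \varphi^j_l\,t_j^{-3/2}t_k^{-1/2},\qquad G^k=G[\rho^k],\qquad\varphi^k=\varphi[\rho^k].
\end{equation}
To start it, take $\varphi^k=\Phi$ for all large $k$. This is consistent with \eqref{e:recursion}. Indeed, it gives $\rho^k=2^{-3/2}\Phi/t_k^2$, so that $G^k=\Phi\log t_k+\text{const}$ is positive on $[1,n]$ for large $k$.

By \eqref{e:recursion}, $\rho^{k-1}\ge\sqrt2\,\rho^k$. So $G^k$ and $\varphi^k$ increase with $k$, and $G^k=0$ for $k\ll0$. The monotonicity of $\varphi^k$ in turn gives
\begin{equation}\label{e:rho}
\rho^{k-1}\le4\rho^k,\qquad\rho^k\ge\varphi^k/(2t_k)^2.
\end{equation}
On a maximal interval where $G^k>0$ we have $L(G^{k+1}-G^k)\le-\log\sqrt2$, and $G^{k+1}-G^k\ge0$ at its ends. This proves the first of the inequalities
\begin{equation}\label{e:G}
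G^{k+1}-G^k\ge c\,\varphi^k,\qquad G^k_i\le N_i(16t_k).
\end{equation}
The second follows from \eqref{e:Green}, \eqref{e:parabola} and \eqref{e:rho}, since $2e^2<16$.

Let $g(u)=u/(1+\sqrt u)^2$. This function increases from $0$ to $1$, and
\[
g(u)\le u,\qquad1-g(u)\le2u^{-1/2},\qquad g''(u)=-\tfrac32u^{-1/2}(1+\sqrt u)^{-4}.
\]
Put $w_k(t)=g(t/t_k)-g(t/t_{k+1})$ and
\[
v(t)=\sum_k(G^k-G^{k-1})\,g(t/t_k)=\sum_kw_k(t)\,G^k.
\]
For $t>0$ the $w_k$ are nonnegative with sum $1$, and $w_k\le3\min(t/t_k,(t_k/t)^{1/2})$. Suppose $t_m\le t<t_{m+1}$. By \eqref{e:rho},
\[
q_le^{(Lv)_l}\le\prod_k(\rho^k_l)^{w_k}\le\rho^m_l\prod_{k<m}4^{(m-k)w_k}\le C\rho^m_l.
\]
By \eqref{e:G},
\[
-v_l''(t)\ge c\max_{j>m}\ \varphi^j_l\,t_{j+1}^{-2}\,(t/t_{j+1})^{-1/2}\ge c\rho^m_l.
\]
Therefore $v(\lambda t)$ is a supersolution for some absolute constant $\lambda$. By Lemma~\ref{l:comparison} we have $h^q(t)\le v(\lambda t)$. The second inequality in \eqref{e:G} now gives \eqref{e:upper}.
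\end{proof}

\subsection{The lower bound}\label{s:lower}

\begin{proof}[Proof of Theorem~\ref{t:estimate}]
By Remark~\ref{r:finite}, $\sigma_i=(h^q_i)'(0)=\int_0^\infty q_i(t)\,dt$. So the upper bound follows from \eqref{e:upper}.

For the lower bound, put $\nu_k=0$ if $N_i(t_k)=0$. Otherwise choose a pair $(r,s)$ attaining $N_i(t_k)$ and put $\nu_k=rs$. Using the same pair at $t_{k-1}$ shows that $N_i(t_k)-N_i(t_{k-1})\le\nu_k$. Hence
\[
N_i(t_k)\le\sum_{j\le k}\nu_j\qquad\text{and}\qquad I_i(q)\le C\sum_k\nu_k/t_k.
\]
Call $k$ a \emph{peak} if $\nu_k>0$ and $\nu_j\le2^{(j-k)/2}\nu_k$ for all $j\le k$. If $\nu_k>0$, then an index $j\le k$ maximising $2^{-j/2}\nu_j$ is a peak, and $\nu_k/t_k\le2^{(j-k)/2}\nu_j/t_j$. Therefore
\begin{equation}\label{e:peaks}
I_i(q)\le C\sum_{k\text{ a peak}}\nu_k/t_k.
\end{equation}

Fix a peak $k$, with pair $(r,s)$. Let $\bar q$ be the restriction of $q$ to $(i-r,i+s)$, and let $\bar h$ and $\bar N_i$ be the functions associated to $\bar q$. We have $\bar N_i(t_k)\le N_i(t_k)\le C\nu_k$. Only pairs with product at most $\nu_k$ contribute to $\bar N_i$. So $\bar N_i(t_j)\le(C+(j-k)^+)\nu_k$ for all $j$. By \eqref{e:upper}, it follows that $\bar h_i(t_k)\le C_1\nu_k$ for an absolute constant $C_1$.

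Put $K=e^{C_1+1}$. Lemma~\ref{l:bounds} gives $\bar h_i(Kt_k)\ge(C_1+1)\nu_k$, so that $\bar h_i'(t_k)\ge\nu_k/(Kt_k)$ by concavity. The same lemma gives $\bar h_i'(2Kt_k)\le\nu_k/(2Kt_k)$. With Lemma~\ref{l:monotone} we obtain
\[
\int_{t_k}^{2Kt_k}q_i(t)\,dt\ \ge\ \bar h_i'(t_k)-\bar h_i'(2Kt_k)\ \ge\ \frac{\nu_k}{2Kt_k}.
\]
The intervals $[t_k,2Kt_k]$ have bounded overlap. Summing over the peaks and using \eqref{e:peaks} gives $\sigma_i\ge cI_i(q)$.
\end{proof}

\subsection{Examples}

\begin{prop}\label{p:examples}
\begin{enumerate}
\item If $\sum_l\sqrt{q_l}<\infty$, then $q$ is admissible. The converse holds if $q_l=q_{-l}$ is weakly decreasing in $|l|$.
\item Suppose $q_l=0$ for $l\le0$ and $q_1\ge q_2\ge\cdots$. Then $q$ is admissible if and only if $\sum_{l\ge1}\sqrt{q_l}/l<\infty$.
\end{enumerate}
\end{prop}
\begin{proof}
For sufficiency, let $g_j$ be the geometric mean of the $j$ largest $\sqrt{q_l}$, and put $T_j=2j/g_j$. This sequence is increasing. For $j=\lfloor(r+s)/2\rfloor$ we have $p_l\le1/j$, so $\delta_i(r,s)/(r+s)\le1/T_j$. Also $rs\le j(j+1)$. Hence $N_i(t)\le\sum_j2j\log^+(t/T_j)$. By Carleman's inequality, $I_i\le\sum_jg_j\le e\sum_l\sqrt{q_l}$. In case (2) only $r\le i$ contributes, so that $rs\le2ij$. This gives $I_i\le i\sum_jg_j/j\le2i\sum_l\sqrt{q_l}/l$.

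For necessity in (1), we have $N_0(t)\ge s^2$ for $t\ge2es/\sqrt{q_s}$. Thus $I_0\ge c\sum_s\sqrt{q_s}$. In (2) we have $N_1(t)\ge s$ for $t\ge e(s+1)/\sqrt{q_s}$. Thus $I_1\ge c\sum_s\sqrt{q_s}/s$.
\end{proof}

\section{Parametrisation theorem for $X_{\ge0}$}

\subsection{Existence}
Let $q^{(m)}$ be the restriction of $q$ to $(-m,m)$, extended by zero.

\begin{prop}\label{p:existence}
Let $A$ be compatible with $q$. Then \eqref{e:BVP} has a solution if and only if $q$ is admissible.
\end{prop}
\begin{proof}
A solution $h$ satisfies $h\ge h^{q^{(m)}}$, by \eqref{e:concave} and Lemma~\ref{l:comparison}. Theorem~\ref{t:estimate} then gives $I_i(q^{(m)})\le Ch_i'(0)$. By monotone convergence, $q$ is admissible.

Conversely, let $q$ be admissible, and let $U_i(t)$ be the right side of \eqref{e:upper} formed with $q$. Then $U_i(t)/t$ is bounded, and it tends to $0$ as $t\to\infty$ by dominated convergence. Let $h^{(m)}$ be the solution for $(q^{(m)},A)$. By compatibility, $At+h^{q^{(m)}}$ is a supersolution for this problem. Hence
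\[
A_it\le h^{(m)}_i(t)\le A_it+U_i(t).
\]
So $h_i^{(m)}$ and its second derivative are locally bounded, uniformly in $m$. A diagonal subsequence converges to a solution of the differential equations. The limit is concave in $t$ and obeys the same bounds, so it solves \eqref{e:BVP}.
\end{proof}

\subsection{Uniqueness}
We must rule out further parameters coming from $i=\pm\infty$. The first step is to find sites at which the system almost decouples.

\begin{lemma}\label{l:cut}
Let $h$ solve \eqref{e:BVP}, and suppose that $q_i>0$ for all large $i$. Then for every $T>0$,
\[
\liminf_{i\to+\infty}\ \max_{0\le t\le T}q_i(t)=0.
\]
The analogous statement holds for $i\to-\infty$.
\end{lemma}
\begin{proof}
The function $h(T+\cdot)-h(T)$ solves \eqref{e:BVP} for $q(T)$, so $q(T)$ is admissible. Suppose that $q_l(T)\ge\ep^2>0$ for all $l\ge i$. Then $\delta_i(1,s)\ge\ep$ for all $s$, so $N_i(t)\ge\ep t/e-2$ and $I_i(q(T))=\infty$. This contradiction shows that $\liminf_iq_i(T)=0$.

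The sequence $A$ is nonnegative and eventually concave, so $d_i=-(LA)_i\ge0$ tends to $0$. Fix a large $i$ and put $y=\log q_i(t)$. Then $y'(\infty)=-d_i$ and
\[
y''=2q_i(t)-q_{i-1}(t)-q_{i+1}(t)\le2e^y.
\]
So $(y')^2-4e^y$ is increasing on each maximal interval where $y'<0$. Its limit at the right end of such an interval, finite or not, is at most $d_i^2$. Therefore $-y'\le d_i+2e^{y/2}$ everywhere. Once $d_i\le1$, this gives $-y'\le3$ wherever $y\le0$. Following $y$ backwards from $T$, we find that $q_i(t)\le e^{3T}q_i(T)$ on $[0,T]$, provided the right side is less than $1$.

The second statement follows by reflecting the index $i$.
\end{proof}

\begin{prop}\label{p:uniqueness}
The problem \eqref{e:BVP} has at most one solution.
\end{prop}
\begin{proof}
Let $h$ and $\tilde h$ be solutions and let $j\in\Z$. By symmetry it suffices to show that $h_j\le\tilde h_j$. This is clear if $q_j=0$. Otherwise, let $J$ be the maximal interval containing $j$ on which $q>0$. Let $\bar J$ be $J$ together with the adjacent zeros of $q$, if there are any.

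Put $\eta_i=h_i'(0)-A_i\ge0$. For $a<j<b$ in $\bar J$, let $\psi^{ab}$ be the affine function of $i$ that agrees with $\eta$ at $a$ and $b$. Then $\tilde h+t\psi^{ab}$ solves the differential equations. By \eqref{e:concave} and Lemma~\ref{l:comparison} we have $h_j\le\tilde h_j+t\psi^{ab}_j$. So it suffices to prove that
\begin{equation}\label{e:inf}
\inf_{a<j<b}\psi^{ab}_j=0.
\end{equation}
This is clear for finite $J$, since $\eta$ vanishes at the zeros of $q$.

Let $J$ be infinite and suppose that \eqref{e:inf} fails. Choose $\ep>0$ smaller than both the infimum and $\eta_j=\int_0^\infty q_j(t)\,dt$. Then
\[
\frac{\ep-\eta_a}{j-a}\le\frac{\eta_b-\ep}{b-j}\qquad\text{for all $a<j<b$ in $\bar J$}.
\]
Hence there is an affine function $\psi$ with $\psi_j=\ep$ and $\psi\le\eta$ on $\bar J$.

We claim that there are an affine function $\bar A\le A$ on $\bar J$ and an index $i_0\in J$ with
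\begin{equation}\label{e:excess}
\psi_{i_0}>A_{i_0}-\bar A_{i_0}.
\end{equation}
Recall that $A$ is nonnegative and concave on $\bar J$. If $J=\Z$, then $A$ is constant, and we take $\bar A=A$ and $i_0=j$. If $\bar J$ is a half-line, let $\bar A$ have the value of $A$ at the endpoint and the limiting slope of $A$. Then $A_i-\bar A_i=o(|i|)$. On the other hand $\psi$ grows linearly along $\bar J$, since it is at most $0$ at the endpoint and positive at $j$. This proves the claim.

Put $u_i(t)=h_i'(t)-\bar A_i$. On $\bar J$ we have $u\ge0$ and $u(0)\ge\psi$. On $J$ we have
\begin{equation}\label{e:linear}
u_i''+q_i(t)(Lu)_i=0.
\end{equation}
Fix $T,\kappa>0$. Using Lemma~\ref{l:cut}, or an endpoint of $\bar J$, choose $a<i_0<b$ in $\bar J$ such that $q_a(t)$ and $q_b(t)$ have integral at most $\kappa$ over $[0,T]$. Then $u_i(t)\ge u_i(0)-\kappa\ge\psi_i^+-\kappa$ for $i\in\{a,b\}$ and $t\le T$. Consequently the function
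\[
u_i(t)-(1-t/T)\psi_i+\kappa
\]
is nonnegative on the boundary of $[a,b]\times[0,T]$. It also solves \eqref{e:linear}. After adding any positive multiple of $t(T-t)$ it can have no interior minimum, so it is nonnegative throughout.

Letting $\kappa\to0$ and then $T\to\infty$ gives $u_{i_0}(t)\ge\psi_{i_0}$ for all $t$. As $t\to\infty$, this contradicts \eqref{e:excess}.
\end{proof}

\subsection{The proofs of Theorems \ref{t:main} and \ref{t:positive}}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:reduction}, the fibre over $(q,\mathbf f)$ is the set of solutions of \eqref{e:BVP}. The condition on the $\xi_i$ says that $A$ is compatible with $q$. The theorem now follows from Propositions~\ref{p:existence} and~\ref{p:uniqueness}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:positive}]
Let all $q_i$ be positive. By \eqref{e:integral} and induction on $\ell(w)$, every point of $X_{\ge0}$ over $q$ lies in $X_{>0}$. A compatible $A$ is nonnegative and concave on $\Z$, hence constant. So the chains allowed in Theorem~\ref{t:main} are exactly the constant chains $f_i=f$. With Theorem~\ref{t:Edrei}, this gives the bijection.

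Next consider the positive points over the $q^{(m)}$. By Lemma~\ref{l:monotone} the functions $q^{(m)}_i(t)$ increase with $m$. By \eqref{e:integral}, so do the values of all $\Sch_w$ along the trajectories. If $q$ is not admissible, then some $\sigma_i$ tends to infinity, by Theorem~\ref{t:estimate}. If $q$ is admissible, then the proof of Proposition~\ref{p:existence} and uniqueness show that $h^{q^{(m)}}$ converges to the solution $h$ for $A=0$. Let $P^0$ be the corresponding point, with $f=1$. Monotone convergence in \eqref{e:integral} gives $\overline\Sch_w(q)=P^0(\Sch_w)$.

For general $f$ the solution is $h_i+c_1t$, which has the same functions $q_i(t)$. By (S4) we have $P_\infty(\Sch_w)=F_w(f)$. The functions
\[
\sum_{w\doteq uv}F_u(f)P^0_t(\Sch_v)
\]
satisfy the recursion \eqref{e:integral}. Indeed, apart from the term $F_w(f)$, both sides expand into the same sum over the length-additive factorisations $w=uv's_{ab}$. These functions therefore equal $P_t(\Sch_w)$, which proves \eqref{e:formula}.
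\end{proof}

\section{The one-sided case and Hankel matrices}

\begin{proof}[Proof of Theorem~\ref{t:Hankel}]
The quotient of $\A$ in which $q_i=0$ and $E^{(i)}=1$ for $i\le0$ is $\R[x_1,x_2,\dots,q_1,q_2,\dots]$. By (S1), the nonzero images of the $\Sch_w$ are the quantum Schubert polynomials of \cite{FGP}. A point of $X_{\ge0}$ factors through this quotient if and only if $q_i=0$ and $f_i=1$ for $i\le0$. In that case $f_i=\prod_{j=1}^i(1+\xi_jz)$, and these series form a chain exactly when all $\xi_j\ge0$. If $q_i>0$ for $i\ge1$, then \eqref{e:integral} gives strict positivity. Theorem~\ref{t:main} therefore identifies the sets (1) and (3).

Now take any real $x_i$ and nonzero $q_i$, for $i\ge1$. The monic polynomials $\pi_j(y)=y^jE^{(j)}(-1/y)$ satisfy
\[
\pi_j=(y-x_j)\pi_{j-1}+q_{j-1}\pi_{j-2}.
\]
Write $y^k=\sum_jH_{kj}\pi_j(y)$ and put $m_k=H_{k0}$. By Favard's theorem \cite[Chapter I]{Ch}, this identifies the pairs $(x,q)$ with the sequences that have $m_0=1$ and nonzero leading Hankel minors. Moreover,
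\begin{equation}\label{e:Hankel}
m_{k+l}=\sum_j(-1)^jq_1\cdots q_j\,H_{kj}H_{lj}.
\end{equation}
As $H$ is unitriangular, the leading minors have the signs $(-1)^{i(i-1)/2}$ exactly when all $q_i>0$. In that case $q_i=\Delta_{i-1}\Delta_{i+1}/\Delta_i^2$.

Let $\lambda$ be a partition with at most $i$ parts, and let $H_\lambda$ be the minor of $H$ with rows $\{\lambda_r+i-r\}$ and columns $0,\dots,i-1$. By \eqref{e:Hankel}, the Hankel minor with the same rows and columns is $H_\lambda$ times the leading $i\times i$ minor. The rows of $H^{-1}$ list the coefficients of the $\pi_j$. So Jacobi's complementary minor formula writes $H_\lambda$ as an integer combination of standard monomials. At $q=0$ we have $\pi_j(x_r)=0$ for $r\le j$, and the bialternant formula gives $H_\lambda=s_\lambda(x_1,\dots,x_i)$. Hence the $H_\lambda$ are the quantum Schubert polynomials of the permutations with no descent other than $i$.

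Every contiguous minor of a Hankel matrix equals one with initial columns. So a point of the set (1) gives a reverse regular sequence, by Fekete's criterion \cite[Chapter 2]{Ka}.

Conversely, let $(m_k)$ be reverse regular. Then all $q_i$ and all $H_\lambda$ are positive. Form the formal series $\tau_i$ as in the proof of Proposition~\ref{p:flow}. Their coefficients are nonnegative, by Lemma~\ref{l:dominant}. We have $\tau_0=1$ and $\tau_1=\sum m_kt^k/k!$. The latter is entire, because log-concavity gives $m_k\le m_1^k$. By \eqref{e:tau},
\[
q_i\tau_{i-1}\tau_{i+1}=(\tau_i')^2-\tau_i\tau_i''.
\]
Induction and Pringsheim's theorem now show that every $\tau_i$ is entire.

The functions $h_i=\log\tau_i$ are weakly increasing and concave, so they solve \eqref{e:BVP} for some $A\ge0$ with $A_i=0$ for $i\le0$. By compatibility, the numbers $\xi_i=A_i-A_{i-1}$ decrease weakly for $i\ge1$. They are nonnegative because $A\ge0$, and so they define a chain. Proposition~\ref{p:reduction} then produces a point of the set (1) with the given $q$ and with $\sigma_i=h_i'(0)$. This is the point $(x,q)$ associated to $(m_k)$.
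\end{proof}

\end{document}
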